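# Exact criteria for discriminating four-dimensional from warped supersymmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that superpartners are found while every Kaluza-Klein (KK) state stays out of reach. Which low-energy data can come from a warped supersymmetric model, and which four-dimensional (4D) models do such data exclude? We answer both questions at tree level for the Randall-Sundrum scenario of Bouchart, Knochel and Moreau, in which sfermions and fermions have different bulk masses. Let $r$ and $\omega$ be the higgsino and gaugino couplings of a sfermion, in units of their supersymmetric values. Apart from the point $r=\omega=1$, the warped model fills exactly the region $2r/(1+r^2)<\omega<1$, and each point fixes both bulk profiles uniquely. With one factorization rule for the Yukawa couplings, this gives a necessary and sufficient test that requires neither light sfermions nor universal soft terms. We then prove a sharp bound on $\omega$ for 4D models with arbitrarily many vector-like fields. Once large tachyonic soft masses are allowed, one vector-like pair per multiplet reproduces all renormalizable couplings of the warped model. Finally, we classify the bulk breakings that leave the one-loop top-stop Higgs potential finite, and find a continuous family of them.

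## I. Introduction

Supersymmetry (SUSY) protects the electroweak scale, and a Randall-Sundrum (RS) geometry [1] with bulk matter can generate the flavor hierarchies [2]. Their combination remains an active framework for model building [3–6]. Its KK states are typically much heavier than its superpartners, so the fifth dimension may have to be inferred from the superpartners alone.

Bouchart, Knochel and Moreau (BKM) [7] studied this problem for brane-localized Higgs fields and SUSY-breaking bulk scalar masses. They derived the 4D scalar couplings and, for unbroken SUSY, showed that the one-loop quadratic divergences of the Higgs mass cancel. They then proposed three signatures: a heavier stop below about $m_t$, a smuon splitting too large for minimal supergravity, and a large branching ratio of the heavy Higgs boson into sleptons.

These signatures exclude minimal 4D models in parts of the parameter space. They do not characterize the warped model, and they leave open what non-minimal 4D models can do. The first also needs masses far below present stop limits, which reach about 1.2 TeV (see e.g. [6]).

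Here we give a complete characterization. It rests on the vertices that join a sfermion to a fermion, which BKM did not use and which probe both bulk profiles at once. Our main result is that the normalized higgsino and gaugino couplings of a multiplet with split profiles obey

$$\frac{2r}{1+r^2}<\omega<1 , \tag{1}$$

and that every point of this region comes from exactly one pair of profiles. The scalar potential is then fixed up to soft terms.

We next compare with 4D models containing any number of heavy vector-like fields. We bound $1-\omega^2$ in all of them and show that the bound is optimal. The construction that saturates it also reproduces the three BKM signatures in four dimensions.

A further application concerns the Higgs potential. BKM noted that bulk breaking is hard and reintroduces divergences. We determine exactly when the one-loop Yukawa divergences nevertheless cancel.

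Several related works should be mentioned. Comparing gaugino and gauge couplings is a standard test of SUSY, and heavy multiplets shift their ratio at loop level [8]. Brane operators can shift it in warped space [9]. The SUSY-Yukawa sum rule [10] tests the stop-Higgs quartic coupling at any stop mass, but its failure does not identify a cause. Virtual KK gravitinos were studied for large flat dimensions in [11]. Imitating an extra dimension with finitely many 4D fields is the idea of deconstruction and of two-site models [12], and tree-level non-decoupling through large soft masses is well known [13]. Finite Higgs potentials from non-local SUSY breaking were obtained in [14, 15], whose propagator method we use. To our knowledge, Results 1–3 below are new.

Section II defines the model and derives its couplings. Section III A treats the Higgs potential, Section III B the exact test, and Section III C the comparison with 4D models. We conclude in Section IV.

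## II. Theory

### A. The model

**Field content.** The gauge and matter fields of the minimal supersymmetric Standard Model (MSSM) propagate in a slice of $AdS_5$ with curvature $k$ and length $\pi R_c$. We use the coordinate $t=1-y/\pi R_c\in[0,1]$, so that the Higgs fields sit on the TeV-brane at $t=0$. We set $\ell=k\pi R_c$ and $k'=ke^{-\ell}$.

After rescaling the fields, the matter Lagrangian of [7, 16] is

$$\mathcal L=\int_0^1\!dt\Big[\int\! d^4\theta\,\big(|\Phi|^2+|\Phi^c|^2\big)+\Big(\int\! d^2\theta\,\Phi^cD_x\Phi+{\rm h.c.}\Big)\Big]+\Big(\int\! d^2\theta\,W_b+{\rm h.c.}\Big), \tag{2}$$

$$D_x=\frac{k'}{\ell}e^{\ell t}\Big(\partial_t+\frac x2\Big),\qquad x=(1-2c)\ell,\qquad W_b=\mu H_uH_d+\sum_{ij}Y_{ij}H\,\Phi_i(0)\Phi_j(0). \tag{3}$$

Gauge interactions and a sum over multiplets are understood. Here $c$ is the usual bulk mass parameter and $\Phi^c$ has Dirichlet boundary conditions. The index $i$ labels doublets, $j$ labels singlets, and $H$ is the appropriate Higgs doublet.

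**SUSY breaking.** As in [7], the scalars of each hypermultiplet receive the bulk and boundary masses that SUSY would associate with a different parameter $\tilde c$. Thus $x$ is replaced by $\tilde x=(1-2\tilde c)\ell$ in the purely bosonic part of the component Lagrangian. We call a multiplet *split* if $\tilde x\ne x$.

Soft scalar masses and trilinear terms may be added on the TeV-brane. Gaugino masses are treated as effective 4D masses for the flat zero modes. Unless stated otherwise, the bulk masses are arbitrary real flavor-diagonal numbers and there are no brane kinetic terms.

**Energy scales.** The first KK gauge mass is $M_{KK}\simeq2.45\,k'$. In examples we take the BKM value $\ell\simeq31.8$. By *renormalizable couplings* we mean the tree-level operators of dimension at most four, at zeroth order in the ratios of $\mu$, the soft terms and the electroweak scale to the heavy masses. The BKM signatures were computed at this order.

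### B. 4D couplings

#### Couplings involving fermions

The normalized solution of $D_xf=0$ is

$$f_x(t)=\sqrt{N(x)}\,e^{-xt/2},\qquad N(x)=\Big[\int_0^1e^{-xt}dt\Big]^{-1}=\frac{x}{1-e^{-x}} . \tag{4}$$

The light fermion $\psi$ has profile $f_x$, and the light sfermion $\phi$ has profile $f_{\tilde x}$.

Any KK exchange with external fermions produces an operator of dimension at least five. The renormalizable Yukawa-type vertices are therefore the zero-mode overlaps. With $\tilde H$ the higgsino and $\lambda^a$ the gauginos, they are

$$-\mathcal L\supset\sum_{ij}\big(y_{ij}H\psi_i\psi_j+h^L_{ij}\tilde H\phi_i\psi_j+h^R_{ij}\tilde H\psi_i\phi_j\big)+\sqrt2\sum_{\Phi,a}\omega_\Phi\, g_a\,\phi^\dagger T^a\psi\,\lambda^a+{\rm h.c.} \tag{5}$$

The Yukawa couplings are $y_{ij}=Y_{ij}\sqrt{N(x_i)N(x_j)}$. The remaining coefficients depend on two numbers per multiplet:

$$r=\frac{f_{\tilde x}(0)}{f_x(0)}=\sqrt{\frac{N(\tilde x)}{N(x)}},\qquad \omega=\int_0^1f_xf_{\tilde x}\,dt=\frac{\sqrt{N(x)N(\tilde x)}}{N(\bar x)},\qquad \bar x=\frac{x+\tilde x}{2}. \tag{6}$$

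#### Scalar couplings

Tree diagrams with bosonic external legs contain only bosons. They therefore coincide with those of the supersymmetric theory with parameters $\tilde x$. The low-energy limit of that theory is the MSSM, as BKM checked for the F- and D-terms, with Yukawa couplings $\tilde y_{ij}=Y_{ij}\sqrt{N(\tilde x_i)N(\tilde x_j)}$. Altogether,

$$h^L_{ij}=r_iy_{ij},\qquad h^R_{ij}=r_jy_{ij},\qquad \tilde y_{ij}=r_ir_jy_{ij},\qquad V=V_F(\tilde y,\mu)+V_D+V_{\rm soft}, \tag{7}$$

where $V_F$ and $V_D$ have their MSSM form. In particular, each entry obeys the factorization rule $y\,\tilde y=h^Lh^R$.

We also need the momentum dependence of the F-terms. Let $J=\partial W_b/\partial\Phi(0)$. BKM showed that exchange of the complete $\phi^c$ tower cancels the singular term $\delta(0)|J|^2$. At Euclidean momentum $p$ the remaining potential is

$$p^2\,\mathcal G_{\tilde x}(p)\,|J|^2,\qquad \mathcal G_x(p)=\sum_{n\ge0}\frac{f_n(0)^2}{p^2+m_n^2}, \tag{8}$$

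where $f_n$ and $m_n^2$ are the eigenfunctions and eigenvalues of $D_x^\dagger D_x$. As $p\to0$ this becomes $N(\tilde x)|J|^2$, in agreement with Eq. (7).

### C. Scalar mass matrix

#### A warped sum rule

By Eq. (7), the stop and sbottom mass matrices are those of the MSSM with $m_t\to r_Qr_Um_t$ and $m_b\to r_Qr_Dm_b$. We neglect generation mixing here. The soft mass cancels in the difference of the left-left entries, giving

$$m_{\tilde t_1}^2\cos^2\theta_{\tilde t}+m_{\tilde t_2}^2\sin^2\theta_{\tilde t}-m_{\tilde b_1}^2\cos^2\theta_{\tilde b}-m_{\tilde b_2}^2\sin^2\theta_{\tilde b}=r_Q^2\big(r_U^2m_t^2-r_D^2m_b^2\big)+m_W^2\cos2\beta . \tag{9}$$

When all $r=1$ this is the sum rule of [10]. In the warped model its violation is predicted by the higgsino couplings.

#### Brane soft mass to all orders

A brane soft mass mixes the light sfermion with the whole KK tower. We now bound this effect in the unbroken electroweak phase.

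Write the mass term as $b|\phi(0)|^2$ with $b>0$. In the notation of [7], $b=\tilde m_{\rm eff}^2/2\ell$. Write the lightest mode as $f_{\tilde x}\chi$ and set $P=(k'/\ell)^2e^{2\ell t}f_{\tilde x}^2$. Its mass $m$ satisfies

$$-(P\chi')'=m^2f_{\tilde x}^2\chi,\qquad \chi'(1)=0,\qquad P(0)\chi'(0)=bN(\tilde x)\chi(0). \tag{10}$$

The ground state is positive, and we normalize it by $\chi(1)=1$. The trial function $\chi=1$ gives $m^2\le bN(\tilde x)$.

Integrating Eq. (10) gives $P\chi'=m^2\int_t^1f_{\tilde x}^2\chi\ge0$. Hence $\chi$ increases, $\chi\le1$, and

$$\chi'(t)\le bN(\tilde x)\frac{\ell^2}{k'^2}e^{-2\ell t}\int_0^{1-t}e^{-\tilde xs}ds\le b\,\frac{\ell^2}{k'^2}e^{-2\ell t}.$$

A second integration yields a bound independent of $\tilde x$:

$$1-\eta\le\chi(0)\le\chi(t)\le1,\qquad \eta=\frac{b\ell}{2k'^2}\simeq1.5\,\frac{\tilde m_{\rm eff}^2}{M_{KK}^2}. \tag{11}$$

The norm of $f_{\tilde x}\chi$ lies between $\chi(0)$ and 1. For $\eta<1$, the couplings $r_b$ and $\omega_b$ of the exact eigenstate therefore satisfy

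$$1-\eta\le\frac{r_b}{r}\le1,\qquad \frac{r_b}{r}\le\frac{\omega_b}{\omega}\le\frac1{1-\eta}. \tag{12}$$

For $\tilde m_{\rm eff}=1$ TeV and $M_{KK}=10$ TeV, one has $\eta\simeq0.015$.

## III. Phenomenology

### A. Quantum corrections to the Higgs potential

#### Conditions for cancellation

Consider the top sector, with Yukawa coupling $Y$ and a constant Higgs background $H$. To isolate the bulk breaking, we switch off the gauge couplings, $\mu$ and the brane soft terms. We keep the KK sums complete and cut the four-momentum at $\Lambda$.

The background acts at $t=0$ only, so the one-loop diagrams sum to logarithms of brane propagators, as in [14, 15]. Per color, the fermions contribute $-2\ln(1+|YH|^2p^2\mathcal G_{x_Q}\mathcal G_{x_U})$ to the integrand. By Eq. (8), each of the two stop towers contributes $+\ln(1+|YH|^2p^2\mathcal G_{\tilde x_Q}\mathcal G_{\tilde x_U})$.

Define $q=p/k'$, $\kappa=\ell^2|YH|^2/k'^2$ and $g_c(q)=k'p\,\mathcal G_x/\ell$. Then

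$$V_1(H)=\frac{3k'^4}{4\pi^2}\int_0^{\Lambda/k'}\!dq\,q^3\ln\frac{1+\kappa e^{\tilde\Gamma}}{1+\kappa e^{\Gamma}},\qquad e^\Gamma=g_{c_Q}g_{c_U},\qquad e^{\tilde\Gamma}=g_{\tilde c_Q}g_{\tilde c_U}. \tag{13}$$

For $\tilde c=c$ this vanishes, which is the Yukawa-sector cancellation of [7].

Let $\sigma_n=c_Q^n+c_U^n$. Appendix B gives the large-$q$ expansion

$$\Gamma\simeq\sum_n\frac{A_n}{q^n}=-\sigma_1\Big(\frac1q+\frac1{2q^2}+\frac1{2q^3}+\frac3{4q^4}\Big)+\sigma_3\Big(\frac1{6q^3}+\frac1{2q^4}\Big)+O(q^{-5}). \tag{14}$$

With this regulator the generic divergence is cubic:

$$V_1\simeq-\frac{k'\Lambda^3}{4\pi^2}\,(\tilde\sigma_1-\sigma_1)\,\frac{\kappa}{1+\kappa}.$$

Power divergences depend on the regulator, so we examine the logarithmic one. Set $L_j=(\kappa\partial_\kappa)^j\ln(1+\kappa)$. The coefficient of $q^{-4}$ in $\ln(1+\kappa e^\Gamma)$ is

$$L_1A_4+L_2\big(A_1A_3+\tfrac12A_2^2\big)+\tfrac12L_3A_1^2A_2+\tfrac1{24}L_4A_1^4 . \tag{15}$$

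The $L_j$ are linearly independent, because $L_j$ has a pole of order exactly $j$ at $\kappa=-1$. If the logarithmic divergence cancels for all $H$, their coefficients must agree between scalars and fermions.

Since $A_1^2A_2=-\sigma_1^3/2$, the $L_3$ term forces $\tilde\sigma_1=\sigma_1$. The $L_1$ term then forces $\tilde\sigma_3=\sigma_3$. Conversely, these two equalities give $\tilde\Gamma-\Gamma=O(q^{-5})$, so Eq. (13) converges. Using $\sigma_3=\sigma_1^3-3\sigma_1c_Qc_U$, we obtain the following.

**Result 1.** *The logarithmic divergence of $V_1$ cancels for all $H$ if and only if $V_1$ is finite for all $H$. This happens exactly when*

$$\{\tilde c_Q,\tilde c_U\}=\{c_Q,c_U\}\qquad\text{or}\qquad c_Q+c_U=\tilde c_Q+\tilde c_U=0 . \tag{16}$$

#### The finite family

In the first case $V_1$ vanishes. In the second, write $c=c_Q=-c_U$ and $\tilde c=\tilde c_Q=-\tilde c_U$. Appendix B shows that $g_cg_{-c}-1$ is positive, falls exponentially with $q$, and strictly decreases with $|c|$. Thus the induced Higgs mass squared has the sign of $|c|-|\tilde c|$.

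The same quantity controls the Yukawa couplings, since

$$\frac{1}{N(x_Q)N(x_U)}=\int_0^1\!\!\int_0^1dt\,dt'\,e^{-\ell(t+t')}\cosh\big[2c\ell(t-t')\big] \tag{17}$$

increases with $|c|$. For $|\tilde c|\neq|c|$ the low-energy theory therefore has a hard breaking, $|\tilde y|\ne|y|$, whose one-loop divergences are cancelled by the KK towers. The finite Higgs mass squared is negative precisely when $|\tilde y|<|y|$, which is the direction required by the BKM stop signature.

### B. Gaugino versus higgsino couplings: an exact test

#### The allowed region

We now find the image of the map $(x,\tilde x)\mapsto(r,\omega)$. The function $\ln N$ is an increasing bijection of the real line, with derivative

$$\tau(x)=\frac1x-\frac1{e^x-1}\in(0,1).$$

Hence $r=1$ implies $\tilde x=x$ and $\omega=1$.

Fix $r\neq1$. The pairs with this value of $r$ are parametrized once each by $u\in\mathbb R$, through

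$$\ln N(x)=u,\qquad \ln N(\tilde x)=u+2\ln r .$$

Along this curve $dx/du=1/\tau(x)$ and $d\tilde x/du=1/\tau(\tilde x)$. Since $\ln\omega=u+\ln r-\ln N(\bar x)$,

$$\frac{d\ln\omega}{du}=1-\frac{\tau(\bar x)}2\Big[\frac1{\tau(x)}+\frac1{\tau(\tilde x)}\Big]<0 . \tag{18}$$

The inequality is the strict convexity of $1/\tau$, proved in Appendix A.

It remains to find the two limits. As $u\to-\infty$, both $x$ and $\tilde x$ tend to $-\infty$, where $\tau\to1$. Then $\tilde x-x\to2\ln r$ and $N(\bar x)/N(x)\to r$, so $\omega\to1$. As $u\to+\infty$, we have $N(x)/x\to1$ and $\tilde x/x\to r^2$, so $\omega\to2r/(1+r^2)$.

Thus $\omega$ takes each value between these limits exactly once. After the profiles are fixed, any matrix $y$ is obtained by choosing $Y_{ij}=y_{ij}/\sqrt{N(x_i)N(x_j)}$. This proves our main result.

**Result 2.** *A set of renormalizable couplings arises from the warped model if and only if, in some flavor basis, it has the form of Eqs. (5) and (7) with all $r>0$, and each multiplet satisfies*

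$$r=\omega=1\qquad\text{or}\qquad\frac{2r}{1+r^2}<\omega<1 .$$

*In the second case, $(r,\omega)$ determines $(1-2c)\ell$ and $(1-2\tilde c)\ell$ uniquely.*

The MSSM is the point $r=\omega=1$, and every split multiplet differs from it. Further theoretical requirements, such as $|c|\lesssim1$ or a perturbative $Y$, can be checked on the reconstructed parameters.

#### Multiplets near the TeV-brane

Suppose $x,\tilde x\ge x_0>0$. Using $x\le N(x)\le x/(1-e^{-x_0})$ in Eq. (6) gives

$$1\le\omega\,\frac{1+r^2}{2r}=\frac{N(x)+N(\tilde x)}{2N(\bar x)}\le\frac1{1-e^{-x_0}} . \tag{19}$$

For $c,\tilde c\le0.4$, a range typical of the top sector, the model therefore predicts $\omega=2r/(1+r^2)$ to within $0.2\%$. In this regime the inversion is ill-conditioned, and in practice one extracts only $\tilde x/x\simeq r^2$.

As an example, $(c,\tilde c)=(0.2,-0.3)$ gives $r\simeq1.63$ and $\omega\simeq0.89$.

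The effect is much larger for light fermions. A lepton with $c=0.6$, whose partner has the BKM benchmark value $\tilde c=-0.5$, has $r\simeq76$ and $\omega\simeq0.029$. The enhanced Higgs-slepton coupling then comes with a gaugino-slepton-lepton coupling about 3% of its MSSM value.

#### Extensions

**Finite KK scale.** Equation (12) gives $\omega_b/r_b\ge\omega/r\ge2/(1+r^2)$ and $r\le r_b/(1-\eta)$. Together with the Cauchy-Schwarz inequality, this yields

$$(1-\eta)^2\,\frac{2r_b}{1+r_b^2}\le\omega_b\le1 \tag{20}$$

to all orders in the KK mixing induced by the scalar soft mass.

**Flavor misalignment.** Let $x$ and $\tilde x$ be Hermitian $3\times3$ matrices $X$ and $\tilde X$, which need not commute. The gaugino vertex becomes $\phi^\dagger\Omega\psi$. The higgsino vertex follows from the Higgs vertex by $\psi\to R\phi$. Here

$$\Omega=N(\tilde X)^{1/2}\Big(\int_0^1 dt\,e^{-\tilde Xt/2}e^{-Xt/2}\Big)N(X)^{1/2},\qquad R=N(X)^{-1/2}N(\tilde X)^{1/2}.$$

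Let $U_{ab}$ be the overlaps between the eigenvectors of $\tilde X$ and $X$. Strict convexity of $N$ (Appendix A) gives the basis-independent test

$${\rm Tr}\big[(R+R^{\dagger-1})\,\Omega\big]=\sum_{ab}|U_{ab}|^2\,\frac{N(\tilde x_a)+N(x_b)}{N\big((\tilde x_a+x_b)/2\big)}\ge6 . \tag{21}$$

Equality holds only for $\tilde X=X$.

**Other geometries.** Allow any warp factor and any positive supersymmetric brane kinetic terms. The fermion and scalar profiles $f$ and $\tilde f$ are then normalized with a common positive measure.

If the difference of their mass functions has one sign, $\rho=\tilde f/f$ is monotonic, so $r=\rho(0)$ is its maximum or its minimum. Averaging with weight $f^2$, we have $\langle\rho^2\rangle=1$ and $\langle\rho\rangle=\omega$. If $\rho\le r$, then $1\le r\omega$. If $\rho\ge r$, then $\omega\ge r$. A weaker test therefore survives:

$$\min(r,1/r)\le\omega\le1 . \tag{22}$$

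### C. Comparison with non-minimal 4D supersymmetry

#### A bound for any number of heavy fields

Consider a renormalizable 4D model with the Standard Model gauge group and conserved matter parity. Allow any number of additional chiral superfields without vacuum expectation values. The soft terms are the standard ones: Majorana gaugino masses, scalar masses, and holomorphic bilinear and trilinear terms.

In a given matter representation there are $3+n$ fields $\Phi$ and $n$ conjugate fields $\Phi^c$, with $W\supset\Phi^c\mathcal M\Phi$. Let $M>0$ be a lower bound on the $n$ heavy fermion masses. In the basis $(\phi,\phi^{c*})$, the scalar mass matrix is

$$\mathcal M_0^2+S,\qquad \mathcal M_0^2={\rm diag}(\mathcal M^\dagger\mathcal M,\ \mathcal M\mathcal M^\dagger),$$

where $S$ collects the soft terms. Let $s_{\min}$ be its lowest eigenvalue.

The kernel of $\mathcal M_0^2$ corresponds to the three light fermions. Take a normalized scalar eigenvector $v$ of mass $m$. Its gaugino couplings to these fermions, in units of the gauge coupling, are the components of $v$ in that kernel. Let $\omega^2$ be the sum of their squared moduli. Then

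$$m^2=v^\dagger\mathcal M_0^2v+v^\dagger Sv\ge M^2(1-\omega^2)+s_{\min},$$

that is,

$$1-\omega^2\le\frac{m^2-s_{\min}}{M^2}. \tag{23}$$

For non-negative soft masses, the deficit is at most $m^2/M^2$, however large those masses are and however many fields are added. In the warped model it stays finite as $M_{KK}\to\infty$.

For instance, $\omega=0.89$ excludes every such 4D model with $S\ge0$ and no vector-like partner below $2.2\,m$.

#### A 4D imitation of the warped model

The restriction on $S$ cannot be dropped. For each split multiplet, introduce 4D fields $\Phi_1$, $\Phi_2$ and $\Phi^c$. Write $\omega=\cos\vartheta$ and $\zeta=(r-\omega)/\sin\vartheta$, and take

$$W=\sum M\,\Phi^c\Phi_2+W_b\Big|_{\Phi(0)\to\sqrt{N(x)}\,(\Phi_1+\zeta\Phi_2)} . \tag{24}$$

Unsplit multiplets have only $\Phi_1$. The light fermion is $\psi_1$, so the couplings $y_{ij}$ are those of the warped model.

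Choose the soft masses so that the total mass matrix of $(\phi_1,\phi_2)$ is

$$m^2vv^T+M_s^2v_\perp v_\perp^T,\qquad v=(\cos\vartheta,\sin\vartheta),\qquad v_\perp=(-\sin\vartheta,\cos\vartheta),$$

with $M_s$ heavy. The light scalar has gaugino coupling $\cos\vartheta=\omega$ and higgsino coupling $\cos\vartheta+\zeta\sin\vartheta=r$. This reproduces Eq. (5), and also the Higgs F-terms and the D-terms in Eq. (7).

Only the matter F-terms remain. Let $M_c$ be the total mass of $\phi^c$. The terms involving $J$ or $\phi^c$ are

$$N|J|^2+\big|\sqrt N\zeta J+M\phi^c\big|^2+(M_c^2-M^2)|\phi^c|^2,\qquad N=N(x).$$

Integrating out $\phi^c$ gives

$$N\Big(1+\zeta^2-\zeta^2\frac{M^2}{M_c^2}\Big)|J|^2 . \tag{25}$$

The warped value is $Nr^2|J|^2$. Since $1+\zeta^2-r^2=(r\omega-1)^2/\sin^2\vartheta$, the two agree for

$$M_c=M\,\frac{r-\omega}{r\omega-1}. \tag{26}$$

By Eq. (1), the numerator and denominator are both positive for $r>1$ and both negative for $r<1$. Hence $M_c$ is always finite and positive.

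The scalar along $v_\perp$ couples to two light scalars only through $\mu$ and the trilinear soft terms, so its exchange is power suppressed. The soft terms of the light fields can be chosen freely. The matching is therefore complete.

Finally, for $r>1$ one has $M_c>M$, so the soft mass of $\phi^c$ is positive. As $M_s\to\infty$, the lowest eigenvalue of $S$ tends to $v^TSv=m^2-M^2(1-\omega^2)$, which saturates Eq. (23).

**Result 3.** *Every 4D model of the class above obeys Eq. (23), and this bound is sharp. Conversely, all renormalizable couplings of the warped model are reproduced by a model of this class with one arbitrarily heavy vector-like pair per split multiplet.*

The three BKM signatures thus remain tests against minimal 4D models, but each has a non-minimal 4D realization. What a measured $\omega<1$ establishes is that any realization in this class needs either a vector-like fermion no heavier than $m/\sqrt{1-\omega^2}$, or a tachyonic soft mass with $s_{\min}\le m^2-M^2(1-\omega^2)$.

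#### Comments on the measurement

Results 2 and 3 are tree-level statements at the matching scale. A fit to data must include the running to the superpartner masses and threshold effects such as those of [8]. A brane-localized gaugino mass adds a further correction, suppressed by the KK scale, by distorting the gaugino profile [9].

Studies of light benchmark spectra quote accuracies of 5–10% for the gluino coupling and about 1% for the electroweak gaugino couplings [17]. The ratio $r/\omega$ enters the relative rates of sfermion decays into higgsinos and gauginos. We have not estimated the accuracy attainable for heavier spectra.

## IV. Conclusion

We have replaced the sufficient signatures of [7] by a necessary and sufficient condition on the renormalizable couplings. It consists of the factorization rule (7) and the region (1), and it reconstructs the bulk profiles of every split multiplet. Necessary conditions survive at finite KK scale, with flavor misalignment, and in more general geometries.

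A deficit in the gaugino coupling excludes all 4D models of the class considered whose soft masses are non-negative and whose extra fermions are sufficiently heavy. No test based on renormalizable couplings can exclude the whole class, since an explicit 4D model reproduces all of them. Separating that model from a fifth dimension requires power-suppressed effects or the heavy states themselves.

We have also extended the one-loop Yukawa cancellation to broken SUSY, where it holds exactly under condition (16). Whether the finite family persists at higher loops remains open.

## Appendix A: Convexity properties

We use a classical moment inequality [18] and include its proof. Let $w$ be a probability density that is positive and log-concave on $[0,1)$ and vanishes for $t\ge1$. Then

$$\langle t^2\rangle<2\langle t\rangle^2 . \tag{A.1}$$

Define $w_1(t)=\int_t^1w$ and $w_2(t)=\int_t^1w_1$. By log-concavity, $w(t+s)/w(t)$ is non-increasing in $t$ for each $s\ge0$. Integrating over $s$ shows that $w_1/w$ is non-increasing. Since $(\ln w_1)'=-w/w_1$, the function $w_1$ is log-concave.

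The same argument shows that $w_2/w_1$ is non-increasing. This ratio equals $\langle t\rangle$ at $t=0$ and is at most $1-t$. Thus $w_2\le\langle t\rangle w_1$, strictly near $t=1$. Integrating, with $\int w_2=\langle t^2\rangle/2$ and $\int w_1=\langle t\rangle$, gives Eq. (A.1).

Now let $E(x)=\int_0^1a(t)e^{\pm xt}dt$, with $a$ positive and log-concave on $[0,1)$. Applying Eq. (A.1) to $w=ae^{\pm xt}/E$ gives

$$\Big(\frac1E\Big)''=\frac{2\langle t\rangle^2-\langle t^2\rangle}{E}>0 .$$

The choice $a=1$ shows that $N$ is strictly convex. The choice $a=1-t$ does the same for

$$\frac1{\tau(x)}=x+\frac{x^2}{e^x-1-x}=x+\Big[\int_0^1(1-t)e^{xt}dt\Big]^{-1}. \tag{A.2}$$

## Appendix B: The brane propagator

### 1. Large-momentum expansion

Set $z=e^{-\ell t}\in[\epsilon,1]$ with $\epsilon=e^{-\ell}$, and write $\phi=\sqrt{\ell z}\,u_1$. The measure becomes $dz$, and $D_x$ becomes $-k'd$ with $d=\partial_z+c/z$.

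The propagator is $\mathcal G_x=(\ell/k'^2)\,u_1(1)/(du_1)(1)$, where $(q^2+d^\dagger d)u_1=0$ and $(du_1)(\epsilon)=0$. Writing $du_1=qu_2$, we have

$$\partial_z\begin{pmatrix}u_1\\u_2\end{pmatrix}=\begin{pmatrix}-c/z&q\\q&c/z\end{pmatrix}\begin{pmatrix}u_1\\u_2\end{pmatrix},\qquad u_2(\epsilon)=0,\qquad g_c=\frac{u_1(1)}{u_2(1)} . \tag{B.1}$$

The solution is the standard Bessel expression

$$g_c=\frac{I_{c+1/2}(q)K_{c-1/2}(q\epsilon)+K_{c+1/2}(q)I_{c-1/2}(q\epsilon)}{I_{c-1/2}(q)K_{c-1/2}(q\epsilon)-K_{c-1/2}(q)I_{c-1/2}(q\epsilon)} . \tag{B.2}$$

Up to exponentially small terms, $\ln g_c$ equals $\gamma=\ln[I_{c+1/2}(q)/I_{c-1/2}(q)]$. This function has an asymptotic series $\sum_{n\ge1}a_nq^{-n}$, and the Bessel recurrences give

$$\gamma'=-2\sinh\gamma-\frac{2c}q .$$

Matching powers of $q$ yields

$$a_1=-c,\qquad a_2=\tfrac12a_1,\qquad a_3+\tfrac16a_1^3=a_2,\qquad a_4+\tfrac12a_1^2a_2=\tfrac32a_3 .$$

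Hence $a_2=-c/2$, $a_3=-c/2+c^3/6$ and $a_4=-3c/4+c^3/2$, which gives Eq. (14). As a check, $c=1$ reproduces the expansion of $\ln(\coth q-1/q)$.

### 2. Opposite bulk masses

Let $T(c)$ be the transfer matrix of Eq. (B.1) from $\epsilon$ to 1. The generator is traceless, so $\det T=1$.

We have $g_c=T_{11}/T_{21}$. Reversing the sign of $c$ exchanges the two components, so $g_{-c}=T_{22}/T_{12}$ and $T_{12}(c)=T_{21}(-c)$. Therefore

$$g_c\,g_{-c}=1+\frac1{T_{21}(c)\,T_{21}(-c)} . \tag{B.3}$$

Expanding the ordered exponential in $q$ gives

$$T_{21}(c)=\sum_{n\ {\rm odd}}q^n\int_{\epsilon<z_1<\dots<z_n<1}d^nz\;e^{c\,\xi},\qquad \xi=\int_\epsilon^1\frac{\pm dz}{z},$$

where the sign starts negative and flips at each $z_i$. This is an integral of $e^{c\xi}$ against a positive measure $d\nu$ that is independent of $c$, with $\xi$ non-constant. It follows that

$$T_{21}(c)\,T_{21}(-c)=\iint\cosh\big[c(\xi-\xi')\big]\,d\nu\,d\nu'$$

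strictly increases with $|c|$. Its minimum, at $c=0$, is $\sinh^2[q(1-\epsilon)]$. With Eq. (B.3), this proves the properties used in Section III A.
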